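\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\def\E{\mathbb E}\def\pr{\mathbb P}\def\T{^{\top}}\def\ii{\mathrm i}
\def\A{\mathcal A}\def\Amg{\A_{\rm mg}}\def\Ajt{\A_{\rm jt}}\def\Acs{\A_{\rm cs}}
\def\cE{\mathcal E}\def\cL{\mathcal L}\def\cR{\mathcal R}\def\cG{\mathcal G}
\def\var{\operatorname{var}}\def\col{\operatorname{col}}\def\av{\operatorname{av}}
\def\la{\langle}\def\ra{\rangle}
\begin{document}
\title{How many balance tests are too many: sharp dimension thresholds for rerandomization based on $p$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rerandomization based on $p$-values (ReP) keeps an allocation only if it passes covariate balance tests. Zhao and Ding derived its design-based theory for a fixed number $J$ of covariates and fixed thresholds. We determine how fast $J$ can grow with the sample size $N$, allowing exponentially small acceptance probabilities. There are three findings. First, under the marginal rule with bounded, well-conditioned covariates, the theory holds for $J=o(\sqrt N)$. It can fail at order $\sqrt N$, and beyond that order ReP can drive the coverage of the usual interval to zero. Second, under the joint or Mahalanobis rule with equal arms and comparable leverages, the sharp condition is $J=o(N)$. The difference in means can attain ideal precision throughout this range, whereas earlier theory gave this for $J=o(\log N)$. The permissible threshold is optimal up to a factor $\log N$. Third, with unequal arms the sharp condition for the joint rule drops to $J=o(\sqrt N)$.
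\end{abstract}

\section{Introduction}
\subsection{Rerandomization with many covariates}
Rerandomization discards allocations with poor covariate balance \cite{MR,LDR}. Zhao and Ding \cite{ZD} studied criteria built from the $p$-values in a balance table. Their Proposition 1 and Theorem 1 treat three rules based on two-sample $t$-tests. Under each rule, the estimators behave like linear functions of a truncated normal vector. ReP therefore improves the unadjusted and additive regression estimators and leaves the fully interacted estimator of Lin \cite{Lin} unchanged. These results fix $J$ and the thresholds.

The closest later work is by Wang and Li \cite{WL}, who let both vary under the Mahalanobis criterion. They require the acceptance probability to dominate a Berry--Esseen error. They obtain ideal precision, meaning that of perfectly balanced covariates, in general for $J=o(\log N)$. The logarithm comes from the method. Passing $J$ marginal tests, or reducing the Mahalanobis distance by a fixed fraction, has probability exponentially small in $J$. Additive error bounds that are polynomial in $N$, including the recent sharp bounds for rectangles \cite{CCKK}, are then uninformative. Designs such as the Gram--Schmidt walk \cite{HSSZ} handle more covariates, but they replace rerandomization by a different allocation law.

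\subsection{Our contributions}
First, Theorem \ref{mg} extends the theory of the marginal and consensus rules to $J=o(\sqrt N)$ and to shrinking acceptance regions. Next, Theorem \ref{jt} extends the joint rule to $J=o(N)$. Lastly, Theorem \ref{sharp} shows that the orders for the marginal and joint rules cannot be improved. The covariates and potential outcomes are deterministic throughout.

The proofs control relative errors. They borrow a positivity argument from Banaszczyk \cite{Ban}, exchangeable pairs from Stein \cite{Stein}, local limit smoothing from Stone \cite{Stone}, and the planting idea from random constraint satisfaction \cite{AC}. Parts (a) and (c) of Theorem \ref{jt} rely on a spectral gap theorem in a recent preprint of Guo, Spielman and Zhang \cite{GSZ}. See \cite{GP} for another combination of Stein's method with a Poincar\'e inequality for Ising models.

\subsection{Notation and definitions}
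Limits are taken along a sequence of finite populations, and every quantity may depend on $N$. Positive constants $c,C$ do not depend on $N$ and may change between lines. Write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\circ$ for the entrywise product, and $1$ for the vector of ones. Let $\epsilon$ be a standard normal variable independent of everything else.

\section{Basic setting of the treatment-control experiment}
\subsection{Regression-based estimators}
Complete randomization assigns $N_q=Ne_q$ units to level $q\in\{0,1\}$. We assume throughout that $e_0,e_1$ are bounded away from zero. For the assignment vector $Z\in\{0,1\}^N$, put
\[
\kappa=(e_0e_1)^{1/2},\qquad z=(Z-e_11)/\kappa,\qquad c_3=(e_0-e_1)/\kappa .
\]
Then $1\T z=0$, $\|z\|^2=N$ and $z_i^2=1+c_3z_i$.

Let $X$ be the centered $N\times J$ covariate matrix, of rank $J\ge1$. Let the columns of $U$ be an orthonormal basis of $\col(X)$, and let $P=UU\T$. The leverages are $h_i=P_{ii}$, with $h=\max_ih_i\ge J/N$. Let $W=(w_1,\dots,w_J)$ be $X$ with columns scaled to unit length. Put $R=W\T W$ and $b=\max_{i,j}|W_{ij}|$. Bounded standardized covariates have $b\asymp N^{-1/2}$.

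Let $\tau$ be the average treatment effect and $y(q)$ the centered vector of potential outcomes $Y_i(q)$. Let $\hat\tau_{\rm N},\hat\tau_{\rm F},\hat\tau_{\rm L}$ be the coefficients of $Z_i$ in the unadjusted, additive and fully interacted least squares fits. Define
\[
v_{\rm N}=\frac{e_0y(1)+e_1y(0)}{\kappa\sqrt N},\qquad v_{\rm L}=(I-P)v_{\rm N},\qquad v_{\rm F}=v_{\rm L}+\frac{c_3P\{y(1)-y(0)\}}{\sqrt N}.
\]
Then $\sqrt N(\hat\tau_{\rm N}-\tau)=v_{\rm N}\T z$ exactly.

\subsection{Covariate balance and rerandomization}
Let $g\sim\mathcal N(0,I-11\T/N)$. The theory in \cite{ZD} amounts to replacing $z$ by $g$ after conditioning on acceptance. We give this property a name.

\begin{definition}
A sequence of acceptance regions $\A\subset\mathbb R^N$ is \emph{regular} if $\pr(z\in\A)>0$ for large $N$ and
\begin{equation}\label{reg}
\E(e^{\ii v\T z}\mid z\in\A)-\E(e^{\ii v\T g}\mid g\in\A)\to0
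\end{equation}
for every sequence $v$ with $\|v\|=O(1)$ and $\|v\|_\infty=o(1)$.
\end{definition}
Complete randomization is regular by the finite-population central limit theorem.

\section{ReP based on two-sample $t$-tests}
\subsection{Marginal, joint, and consensus rules}
Put $M=\|Pz\|^2$. The squared $t$-statistic for covariate $j$ is $(N-2)(w_j\T z)^2/\{N-(w_j\T z)^2\}$, and Hotelling's statistic is $(N-2)M/(N-M)$. The three rules of \cite{ZD}, which require the relevant $p$-values to be at least $\alpha_j$, therefore have exactly the forms
\[
\Amg=\{u:|w_j\T u|\le a_j,\ j=1,\dots,J\},\qquad \Ajt=\{u:\|Pu\|^2\le a_0\},\qquad \Acs=\Amg\cap\Ajt .
\]
The Mahalanobis criterion and the $F$-test from regressing $Z$ on the covariates also have the form $\Ajt$. We measure stringency by
\[
a=\min(1,a_1,\dots,a_J),\qquad \rho=\min(1,a_0/J).
\]

\subsection{Asymptotic theory}
\begin{theorem}\label{mg}
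Assume that the smallest eigenvalue of $R$ is at least a constant $\lambda>0$, that $\max_{j\ge1}a_j=O(1)$, and that
\[
\eta=bJ/a\to0 .
\]
Then $\Amg$ is regular and $\pr(z\in\Amg)/\pr(g\in\Amg)\to1$. If also $\liminf\pr(\chi^2_J\le a_0)>0$, then $\Acs$ is regular.
\end{theorem}

For bounded standardized covariates and fixed levels, the condition $\eta\to0$ reads $J=o(\sqrt N)$. In general it implies $hJ\to0$, since $h\le b^2J/\lambda$.

\begin{theorem}\label{jt}
The rule $\Ajt$ is regular under each of the following conditions:
\begin{enumerate}
\item[(a)] $N_1=N_0$ and $h=o(\rho^4)$;
\item[(b)] $N_1=N_0$ and $h\log N=o(\rho)$;
\item[(c)] $hJ=o(\rho^4)$.
\end{enumerate}
\end{theorem}

The setting of \cite{ZD} has fixed $J$, fixed levels and $b=O(N^{-1/4})$, so Theorems \ref{mg} and \ref{jt}(c) contain it.

\subsection{Efficiency and Wald-type inference}
\begin{condition}\label{out}
For $q=0,1$, $\|y(q)\|^2=O(N)$ and $\|y(q)\|_\infty^2=o(N)$. Also $\liminf\|v_{\rm L}\|>0$.
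\end{condition}
Let $S_x^2=X\T X/(N-1)$. Let $\hat S_Y^2(q)$ and $\hat S_{xY}(q)$ be the sample variance and covariance in arm $q$, and put
\[
\hat v=\sum_qe_q^{-1}\{\hat S^2_Y(q)-\hat S_{xY}(q)\T(S_x^2)^{-1}\hat S_{xY}(q)\}.
\]

\begin{corollary}\label{cor}
Assume Condition \ref{out}, and let $\A\in\{\Amg,\Ajt,\Acs\}$ be regular.
\begin{enumerate}
\item[(i)] Let $*={\rm N}$, or let $*\in\{{\rm F},{\rm L}\}$ and $hJ\to0$. Under ReP, $\sqrt N(\hat\tau_*-\tau)=v_*\T z+o_\pr(1)$. Its Kolmogorov distance to the law of $\|v_{\rm L}\|\epsilon+v_*\T Pg$ given $g\in\A$ tends to zero. Uniformly in $t$,
\[
\pr(\sqrt N|\hat\tau_*-\tau|\le t)-o(1)\le\pr(\sqrt N|\hat\tau_*-\tau|\le t\mid z\in\A)\le\pr(\|v_{\rm L}\||\epsilon|\le t)+o(1).
\]
\item[(ii)] If $h\to0$, then $\hat v\ge\|v_{\rm L}\|^2+o_\pr(1)$ under ReP.
\end{enumerate}
\end{corollary}

Since $Pv_{\rm L}=0$, the estimator $\hat\tau_{\rm L}$ attains the upper bound, and its Wald interval based on $\hat v/N$ is asymptotically valid. By the Gaussian correlation inequality \cite{Roy}, regularity also carries over the peakedness comparisons of \cite{ZD} for any fixed number of standardized covariate differences and differences between these estimators.

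Under $\Ajt$, the conditional variance of $v_{\rm N}\T Pg$ is at most $\rho\|v_{\rm N}\|^2$. Suppose that the arms are equal and $h\to0$, and take $\rho=h^{1/5}$. Then $\hat\tau_{\rm N}$ itself is asymptotically normal with the ideal variance $\|v_{\rm L}\|^2/N$, and its Wald interval based on $\hat v/N$ is valid. If $h\asymp J/N$, this covers every $J=o(N)$.

\section{Sharpness of the conditions}
\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Fix a common level $\alpha_j=\alpha\in(0,1)$. Let $\liminf J/\sqrt N>0$ and $J\log N=o(N)$. Along a subsequence there are populations with equal arms, $b\sqrt N\to1$, $\|R-I\|_{\rm op}\to0$, $Y_i(0)=Y_i(1)=\pm1/2$ and $\|v_{\rm N}\|=1$, such that $\Amg$ is not regular and
\[
\limsup\pr(\sqrt N|\hat\tau_{\rm N}-\tau|\le2\mid z\in\Amg)<\pr(|\epsilon|\le2)=\lim\pr(\sqrt N|\hat\tau_{\rm N}-\tau|\le2).
\]
The left side is zero if $J/\sqrt N\to\infty$.
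\item[(ii)] For any covariates, if $\limsup\rho<1$ and $\Ajt$ is regular, then $J=o(N)$.
\item[(iii)] Fix $\rho\in(0,1)$. Let $e_1$ have a limit other than $1/2$, $\liminf J/\sqrt N>0$ and $J=o(N)$. There are covariates with $h=O(J/N)$ for which $\Ajt$ is not regular.
\item[(iv)] Let the arms be equal, and let $J$ and $N/(J+1)$ be odd integers. There are covariates with $h=J/N$ for which $\Ajt$ contains no allocation when $\rho\le h$.
\end{enumerate}
\end{theorem}
Part (i) reverses the fixed-$J$ conclusion: insisting on a balance table without stars can harm the estimator. The cause is that many nearly discrete covariates each carry a little information about the outcome imbalance at the boundary of their acceptance intervals.

\section{Discussion}
The orders of $J$ for the marginal and joint rules are sharp. The dependence on $\rho$ is not completely settled. A factor $\log N$ separates Theorem \ref{jt}(b) from Theorem \ref{sharp}(iv), and we do not claim that the power $\rho^4$ is optimal. We have not treated the marginal rules based on regression coefficients, the logistic rules, or the multi-armed rules of \cite{ZD}. Our results concern the uniform law on acceptable allocations. Sampling from it under stringent thresholds is a separate problem; see \cite{LZZ}.

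\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}\Large\bf Supplementary Material\end{center}

Section \ref{lem} collects the lemmas. Sections \ref{pmg} and \ref{pjt} prove Theorems \ref{mg} and \ref{jt}, and Section \ref{rest} proves the remaining results. Auxiliary symbols are local to each proof. In \eqref{reg} we may and do assume $1\T v=0$. We pass to subsequences freely, so that $J$ is either constant or divergent. Write $\bar h_i=h_i+1/N\le2h$.

\section{Lemmas}\label{lem}
Call a law on a Euclidean space \emph{admissible} if its density with respect to the standard normal law is even and log-concave. For each of our rules, $g$ and $Pg$ given $g\in\A$ are admissible on $1^\perp$ and $\col(X)$, respectively.

\begin{lemma}[\cite{BE,BG}]\label{lc}
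Under an admissible law, every integrable, locally Lipschitz $f$ satisfies $\var f\le\E\|\nabla f\|^2$ and $\E e^{f-\E f}\le\E e^{\|\nabla f\|^2}$. In particular, $\E e^{u\T x}\le e^{\|u\|^2}$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 3]{GSZ}}]\label{gsz}
Consider the law proportional to $\exp(s\T Ks/2+u\T s)$ on $\{\pm1\}^N$, where $K$ is symmetric with zero diagonal and $u$ is arbitrary. Suppose the matrix $(\tanh K_{ij})$ has largest eigenvalue $\lambda_*<1$. Then the Glauber dynamics has spectral gap at least $(1-\lambda_*)/N$. That is, $\var F\le(1-\lambda_*)^{-1}\sum_k\E\var(F\mid s_{-k})$ for all $F$.
\end{lemma}

\begin{lemma}\label{pd}
Let $F(\omega)=\exp[-\sum_id_i\{1-\cos(\omega_i/\kappa)\}]$ with $d_i\ge0$. For an $N\times J$ matrix $V$ and a positive definite $\Sigma$, put $\xi=t_01+Vt$ and $d\mu_\Sigma=e^{-t\T\Sigma t/2}dt_0dt$ on $[-\pi\kappa,\pi\kappa]\times\mathbb R^J$. For all $u,v$,
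\[
\int e^{u\T t}F(\xi+v)\,d\mu_\Sigma\le e^{u\T\Sigma^{-1}u/2}\int F(\xi)\,d\mu_\Sigma .
\]
Moreover, $(\det\Sigma)^{1/2}\int F(\xi)\,d\mu_\Sigma$ is nondecreasing in $\Sigma$.
\end{lemma}
\begin{proof}
We follow the idea of \cite{Ban}. We have $F(\omega)=\E e^{\ii\omega\T n}$, where the $\kappa n_i$ are independent differences of two independent Poisson$(d_i/2)$ variables. Thus $(\det\Sigma)^{1/2}\int F(\xi+v)\,d\mu_\Sigma$ is a fixed multiple of
\[
\E\{1(1\T n=0)\exp(\ii v\T n-n\T V\Sigma^{-1}V\T n/2)\}.
\]
This is largest at $v=0$, where it is nondecreasing in $\Sigma$. Completing the square in $t$ gives the inequality.
\end{proof}

\begin{lemma}\label{llt}
Let $J\to\infty$, let $(\Xi,z)$ have any joint law with $\Xi$ real, and put $\varphi_v(\theta)=\E e^{\ii\theta\Xi+\ii v\T z}$. Suppose that the following hold both for a given sequence $v$ and for $v=0$, with bounded $G_v$ and $G_0=1$:
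\begin{enumerate}
\item[(A)] $\varphi_v(t/\sqrt J)-G_ve^{-t^2}\to0$ for every fixed $t$;
\item[(B)] for every $T$, eventually $|\varphi_v(\theta)|\le C_T/(1+J\theta^2)$ on $|\theta|\le T$.
\end{enumerate}
Let $w(x)=e^{\gamma x}1(x\le0)$ with $\gamma=\gamma_N\in[0,1/2]$. Then $\E\{w(\Xi)e^{\ii v\T z}\}/\E w(\Xi)-G_v\to0$.
\end{lemma}
\begin{proof}
If $\gamma\sqrt J$ is bounded, the weak convergence in (A) suffices. Suppose $\gamma\sqrt J\to\infty$, and let $\phi$ be the $\mathcal N(0,2)$ density. For integrable $k$ with compactly supported Fourier transform, inversion and dominated convergence give
\[
\sup_x\Big|\sqrt J\,\E\{k(\Xi-x)e^{\ii v\T z}\}-G_v\phi(x/\sqrt J)\textstyle\int k\Big|\to0 .
\]
The indicator of a bounded interval lies between two such functions with arbitrarily small $L^1$ distance. The case $v=0$ controls their difference, so the display holds for these indicators too. Approximate $w$ by a step function with mesh $s$. The relative error is $O(s)$, and the heights sum to $O\{1/(\gamma s)\}$. Letting $N\to\infty$ and then $s\to0$ gives $\gamma\sqrt J\,\E\{w(\Xi)e^{\ii v\T z}\}-G_v\phi(0)\to0$.
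\end{proof}

\begin{lemma}\label{tight}
If one of our rules, or complete randomization, is regular, then \eqref{reg} also holds for independent random $v$ with $\|v\|=O_\pr(1)$ and $\|v\|_\infty=o_\pr(1)$. Given $z\in\A$, every sequence of deterministic matrices $T$ satisfies $\|Tz\|=O_\pr(\|T\|_F)$.
\end{lemma}
\begin{proof}
Since \eqref{reg} holds along every sequence, it is uniform on $\{\|v\|\le C,\|v\|_\infty\le s_N\}$ for any $s_N\to0$. This proves the first claim. If $\|T\|_F\to0$, take $v=T\T G$ with $G$ standard normal. Then
\[
\E(e^{-\|Tz\|^2/2}\mid z\in\A)=\E(e^{-\|Tg\|^2/2}\mid g\in\A)+o(1)\to1
\]
by Lemma \ref{lc}. Rescaling $T$ gives the second claim.
\end{proof}

\section{Proof of Theorem \ref{mg}}\label{pmg}
We approximate the indicator of the box by a mixture of normal densities that narrow near its boundary, and compare $z$ with $g$ on each component. Write $p_N=\pr(g\in\Amg)$ and $1_j=1_{[-a_j,a_j]}$. Both $hJ$ and $\sum_i\bar h_i^2$ are $O(\eta^2)$.

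\subsection{Normal mixtures}
Put $\delta=\sqrt\eta\,a/J$. Let $K$ be the least integer with $3^K\ge J$, and let $\sigma_k=2^k\delta$ for $0\le k\le K$. Note that $3^K\delta=o(a)$. Let $\phi_\sigma$ be the $\mathcal N(0,\sigma^2)$ density. A \emph{bump of level $k$} for coordinate $j$ is $\phi_{\sigma_k}(\cdot-s)$ with $|s|\le a_j$.

Put $r_k=a_j-(3^k-1)\delta$ and $I_k=[-r_k,r_k]$. Define $m_K=1_{I_K}$ and $m_k=1_{I_k}-1_{I_{k+1}}*\phi_{\sqrt3\sigma_k}$ for $k<K$. Telescoping gives $\sum_km_k*\phi_{\sigma_k}=1_j*\phi_\delta$. The positive part $m_k^+$ is supported in $I_k$. For $k<K$ we have $\int m_k=4\cdot3^k\delta$, and the normal tail bound gives
\[
m_k^-*\phi_{\sigma_k}\le C\sigma_ke^{-(2/3)(9/4)^k}\sum_\pm\phi_{\sigma_{k+1}}(\cdot\pm r_k),\qquad |1_j*\phi_\delta-1_j|\le C\delta\sum_\pm\phi_\delta(\cdot\pm a_j).
\]
Let $q_j$ be the sum of all these right sides. Put $f_j=\sum_km_k^+*\phi_{\sigma_k}$ and $\bar f_j=f_j+q_j$. All three are nonnegative mixtures of bumps, and
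\begin{equation}\label{mix}
|f_j-1_j|\le q_j,\qquad \textstyle\int q_j\le C\delta,\qquad\text{level $k<K$ of $\bar f_j$ has mass at most }C3^k\delta .
\end{equation}

\subsection{Estimates under the normal law}
Put $u_0=\eta^{1/4}$. Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(x)=\max\{-u_0,\min(x,u_0)\}$. It is odd and equals $x^3/6$ on $[-u_0,u_0]$. Let
\[
H_1(x)=\sum_i\{\psi(x_i)-\bar h_ix_i/2\},\qquad H_2(x)=\sum_i\psi'(x_i)^2,\qquad H=|H_1|+H_2 .
\]
The function $H_2$ is convex. Also $\|\nabla H_2\|^2\le4u_0^2H_2$ and $\|\nabla H_1\|^2\le2H_2+O(\eta^2)$. Together with $|\psi''|\le u_0$, these bounds give $H(x+u)\le CH(x)+C\|u\|^2+o(1)$.

Under any admissible law on $\col(X)$ or $\col(1,X)$, we have $\E H_1=0$ and $\E H_2\le C\sum\bar h_i^2=o(1)$. For fixed $p\ge0$, Lemma \ref{lc} gives
\[
\E e^{pH_2}\le e^{p\E H_2}(\E e^{pH_2})^{1/2},\qquad \E e^{\pm pH_1}\le\E e^{2p^2H_2+o(1)}.
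\]
The expectations are finite since $H_2\le u_0^2\|x\|^2$. Hence, uniformly over these laws,
\begin{equation}\label{H}
\E e^{pH}\to1 .
\end{equation}

Let $S=W\T g$, so that $Pg=WR^{-1}S$. For $T\subset\{1,\dots,J\}$ and nonnegative mixtures of bumps $u_j$, we claim that
\begin{equation}\label{slab}
\E\Big\{e^{pH(Pg)}\prod_{j\in T}u_j(S_j)\prod_{j\notin T}1_j(S_j)\Big\}\le2p_N\prod_{j\in T}\Big(\frac Ca\int u_j\Big).
\end{equation}
For a matrix $V$, let $\phi_V$ be the $\mathcal N(0,V)$ density. If $S'$ lies in the box and agrees with $S$ off $T$, then for any small $c>0$,
\[
\phi_R(S)e^{pH(WR^{-1}S)}\le\phi_R(S')\exp\{CH(WR^{-1}S')+c\|(R^{-1}S')_T\|^2+C\|S-S'\|^2+o(1)\}.
\]
Integrating $S_j$ against $u_j$ costs a factor $C\int u_j$. Now average $S'_T$ uniformly over its box and integrate the other coordinates. What remains is at most
\[
(2a)^{-|T|}p_N\,\E[\exp\{CH(Pg)+c\|(R^{-1}S)_T\|^2+o(1)\}\mid g\in\Amg].
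\]
By Lemma \ref{lc}, $R^{-1}S$ is conditionally subgaussian with a constant depending only on $\lambda$. Thus $\exp\{2c\|(R^{-1}S)_T\|^2\}$ has conditional mean at most $C^{|T|}$. Cauchy--Schwarz and \eqref{H} prove \eqref{slab}.

Expand the products, using \eqref{mix} and $(1+C\delta/a)^J\to1$. This shows that \eqref{slab} persists, with $3$ in place of $2$, when the factors $1_j$ are replaced by $\bar f_j$. It also shows that
\begin{equation}\label{gmix}
\E\Big[e^{pH(Pg)}\Big\{\Big|\prod\bar f_j-\prod1_j\Big|+\Big|\prod f_j-\prod1_j\Big|\Big\}(S)\Big]=o(p_N).
\end{equation}

\subsection{Comparison on one component}
A \emph{cell} specifies a center $s_j\in[-a_j,a_j]$ and a level $k_j$ for each $j$. Call it \emph{crowded} if $\#\{j:k_j\le k\}>3^k$ for some $k$. In that case let $k_*<K$ be the largest such $k$, and put $\Pi=\prod_{j:k_j\le k_*}2^{k_*+2-k_j}$. With $\Sigma=\operatorname{diag}(\sigma^2_{k_j})$ and an independent standard normal vector $G$, define
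\begin{gather*}
D_v=\E\{\phi_\Sigma(W\T z-s)e^{\ii v\T z}\},\qquad D^g_v=\E\{\phi_\Sigma(S-s)e^{\ii v\T g}\},\\
L=\E\{H(Pg)\mid S+\Sigma^{1/2}G=s\}.
\end{gather*}
We show that, uniformly over cells,
\begin{equation}\label{cell}
\frac{|D_v-D_v^g|}{D_0^g}\le Ce^{CL}\times\begin{cases}\sqrt L+o(1)&\text{if the cell is not crowded},\\ \Pi&\text{if it is crowded}.\end{cases}
\end{equation}

\paragraph{Fourier representation.}
Put $\theta=(R+\Sigma)^{-1}s$ and $y=W\theta$. Then $\|y\|^2\le CJ$ and $\|y\|_\infty\le\sqrt h\|y\|=O(\eta)$. Regard $Z$ as independent Bernoulli$(e_1)$ variables conditioned on $1\T z=0$. This event has probability $\{1+o(1)\}/(\kappa\sqrt{2\pi N})$.

Let $\Lambda$ be the cumulant generating function of $z_i$, so that $\Lambda'''(0)=c_3$, and put $d_i=\Lambda''(y_i)$. Let $\chi$ be the characteristic function of $z-y$ under the product law tilted by $e^{y\T z}$. Then
\[
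|\chi(\omega)|\le F(\omega):=\exp\Big[-\kappa^2\sum_id_i\{1-\cos(\omega_i/\kappa)\}\Big].
\]
Put $\xi=t_01+Wt$ and $\omega=\xi+v$, and let
\[
d\mu=(2\pi)^{-(J+1)/2}\{N\det(R+\Sigma)\}^{1/2}e^{-t\T\Sigma t/2}dt_0dt .
\]
Invert the transform of $\phi_\Sigma$ along $\theta+\ii t$, and write $1(1\T z=0)=(2\pi\kappa)^{-1}\int_{-\pi\kappa}^{\pi\kappa}e^{\ii t_01\T z}dt_0$. With $\Gamma=\sum_i\{\Lambda(y_i)-y_i^2/2\}$, this gives
\begin{equation}\label{four}
\frac{D_v}{D_0^g}=\{1+o(1)\}e^{\Gamma+\ii v\T y}\int_{|t_0|\le\pi\kappa}\chi(\omega)\,d\mu,\qquad \frac{D_v^g}{D_0^g}=e^{\ii v\T y}\int_{\mathbb R^{J+1}}e^{-\|\omega\|^2/2}d\mu .
\end{equation}
Under the probability measure $e^{-\|\xi\|^2/2}d\mu$, we have $\xi\sim\mathcal N(0,Q)$ with $Q=11\T/N+W(R+\Sigma)^{-1}W\T$. This law is admissible on $\col(1,X)$, and $Q_{ii}\le\bar h_i$. Put $\ell=\sum_i(d_i-1)Q_{ii}=O(\eta J)$.

Given $S+\Sigma^{1/2}G=s$, the vector $x=Pg$ is normal with mean $y$ and variances $\bar h_i-Q_{ii}$. Jensen's inequality gives $\|y\|_4^4=4H_2(y)\le4L$. Replacing $\psi(x_i)$ by $x_i^3/6$ changes the conditional mean of $H_1$ by at most $C\sum_i\E(x_i-y_i)^4/u_0=o(1)$. That conditional mean is therefore $\sum_i(y_i^3/6-Q_{ii}y_i/2)+o(1)$. By Taylor expansion,
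\begin{equation}\label{gam}
|\Gamma-\ell/2|\le\Big|c_3\sum_i(y_i^3/6-Q_{ii}y_i/2)\Big|+C\|y\|_4^4+o(1)\le CL+o(1).
\end{equation}

\paragraph{Central frequencies.}
The region $\|\xi\|^2\le J/\eta$ has $\mathcal N(0,Q)$ probability tending to one. On it, $\|\xi\|_\infty=O(\sqrt\eta)$ and
\begin{align*}
\log\chi(\omega)+\frac{\|\omega\|^2+\ell}2={}&\ii\sum_i\omega_i\{\Lambda'(y_i)-y_i\}-\frac\ii6\sum_i\Lambda'''(y_i)\omega_i^3\\
&-\frac12\Big\{\sum_i(d_i-1)\omega_i^2-\ell\Big\}+O(\|\omega\|_4^4).
\end{align*}
We bound the four terms under $\mathcal N(0,Q)$.
\begin{itemize}
\item The first has $L^2$ norm $O(\|y\|_4^2)=O(\sqrt L)$.
\item With $\xi$ in place of $\omega$, the second has mean zero and variance $O(\sum\bar h_i^2)$ by Lemma \ref{lc}. The replacement costs at most $C\|v\|(\|\xi\|_4^2+\|v\|_4^2)$, which is $o(1)$ in $L^2$.
\item The third is a centered normal quadratic form with squared Frobenius norm at most $\sum_iQ_{ii}(d_i-1)^2=O(\eta^2)$, plus linear and constant terms of size $O(\eta)$.
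\item The fourth is at most $CH_2(\xi)+o(1)$ in modulus.
\end{itemize}
All fixed exponential moments of the last two terms tend to one, using \eqref{H}. The factor $e^{-v\T\xi}$ has bounded moments. The same expansion applies to $\log F$, without the first two terms. Hence
\begin{equation}\label{cen}
\int_{\rm central}\chi(\omega)d\mu=e^{-\ell/2}\Big\{\int e^{-\|\omega\|^2/2}d\mu+O(\sqrt L)+o(1)\Big\},\qquad\int_{\rm central}F(\xi)d\mu\le2e^{-\ell/2}.
\end{equation}

\paragraph{Other frequencies.}
All integrals now have $|t_0|\le\pi\kappa$. Put $\zeta=Wt$, and call $t$ \emph{resonant} if $\sum_i\zeta_i^21(|\zeta_i|>\kappa)>\|\zeta\|^2/36$.

If $t$ is not resonant, the indices with $|\zeta_i|>\kappa$ carry at most half of $\|\xi\|^2$, because $(\pi+1)^2<18$. The other indices have $|\omega_i|/\kappa\le\pi+2$. Thus $F(\omega)\le Ce^{-c\|\xi\|^2}$. The noncentral, nonresonant frequencies contribute at most $C^Je^{-cJ/\eta}=o(e^{-\ell/2})$.

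Suppose that the cell is not crowded and $t$ is resonant. Since $\|\zeta\|_\infty>\kappa$, there is a least $k\in\{0,\dots,K\}$ with $b3^{k/2}\|t\|>\kappa/2$. Put $\zeta^{(k)}=\sum_{j:k_j\ge k}t_jw_j$. At most $3^{k-1}$ coordinates have level below $k$, so $\|\zeta-\zeta^{(k)}\|_\infty\le\kappa/2$. Resonance then gives
\[
\|\zeta^{(k)}\|_8^8\ge c\|\zeta\|^2\ge c\|t\|^2\ge c/(3^kb^2).
\]
Put $\mathcal I=\int F(\xi)d\mu$ and $T_k=\sum_{j:k_j\ge k}\sigma_{k_j}^{-2}\le4(3/4)^k\delta^{-2}$. The numbers $\sum_{j:k_j\ge k}W_{ij}^2\sigma_{k_j}^{-2}$ are at most $b^2T_k$, and their sum over $i$ is $T_k$. Lemma \ref{pd} therefore gives $\int\|\zeta^{(k)}\|_8^8F(\omega)d\mu\le Cb^6T_k^4\mathcal I$. By Markov's inequality,
\[
\int_{\rm resonant}F(\omega)d\mu\le C(b/\delta)^8\,\mathcal I\sum_k(243/256)^k=O(\eta^4)\mathcal I .
\]
Taking $v=0$ and using \eqref{cen} yields $\mathcal I\le3e^{-\ell/2}$. Now \eqref{four}--\eqref{cen} prove the first case of \eqref{cell}.

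For a crowded cell, raise the $n$ levels that are at most $k_*$ to $k_*+1$, keeping $y$ fixed. Denote the new quantities by primes. The new levels are not crowded. The bound on $\mathcal I$ used only that $y\in\col(X)$ and $\|y\|^2\le CJ$, so $\mathcal I'\le3e^{-\ell'/2}$. The matrix $Q-Q'$ is positive semidefinite, with rank at most $n$ and norm at most one, so $|\ell-\ell'|\le n$. The monotonicity in Lemma \ref{pd} gives $\mathcal I\le2^{-n}\Pi\mathcal I'\le3\Pi e^{-\ell/2}$. This proves the second case.

\subsection{Summation over cells}
Let $\nu$ be the mixing measure of $\prod\bar f_j$ on cells, multiplied by $D_0^g/p_N$. By \eqref{gmix} and Jensen's inequality, its mass tends to one and $\int e^{pL}d\nu\to1$ for every fixed $p\ge0$.

To bound the crowded cells, fix $k_*=k$ and $T=\{j:k_j\le k\}$. For $j\in T$, let $u_j$ be the sum over $l\le k$ of level $l$ of $\bar f_j$ weighted by $2^{3(k+2-l)/2}$. Since $2^{3/2}<3$, we have $\int u_j\le C3^k\delta$. The version of \eqref{slab} with $\bar f_j$ gives
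\[
\int_{\rm crowded}\Pi^{3/2}d\nu\le3\sum_{k<K}\sum_{n>3^k}\binom Jn\Big(\frac{C3^k\delta}a\Big)^n\le3\sum_k\sum_{n>3^k}(C\sqrt\eta)^n\to0 .
\]
By H\"older's inequality, the $\nu$-integral of \eqref{cell} tends to zero. Thus $\E\{e^{\ii v\T z}\prod\bar f_j(w_j\T z)\}$ differs from its analogue for $g$ by $o(p_N)$. The same holds for $f_j$, whose mixing measure is smaller. Finally, $|\prod f_j-\prod1_j|\le\prod\bar f_j-\prod f_j$. By the case $v=0$ and \eqref{gmix}, the right side has mean $o(p_N)$ under $z$. Therefore
\[
\E\{e^{\ii v\T z}1(z\in\Amg)\}=\E\{e^{\ii v\T g}1(g\in\Amg)\}+o(p_N),
\]
which proves both claims about $\Amg$.

\subsection{The consensus rule}
Apply Lemma \ref{tight} to $v+(2s/J)^{1/2}PG$, with $s\ge0$ and $G$ standard normal. It matches the joint Fourier--Laplace transforms of $(v\T z,M/J)$ and $(v\T g,\|Pg\|^2/J)$ given $\Amg$. These pairs thus have the same subsequential limits.

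Suppose $J$ is constant. The conditional density of $\|Pg\|$ is the $\chi_J$ density times a nonincreasing function. Hence $\|Pg\|^2\le a_0$ has conditional probability at least $\pr(\chi^2_J\le a_0)$, and the density is bounded near $\sqrt{a_0}$. We may therefore condition further on $\Ajt$.

Suppose $J\to\infty$, so that $\liminf a_0/J\ge1$. The function $\vartheta(t)=\log\pr(g\in t\Amg)$ is concave by log-concavity of the normal law. The Gaussian correlation inequality bounds it below. Successive conditioning, with conditional variances at least $\lambda$, bounds it above. Together these give
\[
\vartheta(2/\sqrt\lambda)-\vartheta(1)\ge\sum_j\log\frac{\pr(|\epsilon|\le2a_j/\sqrt\lambda)}{\pr(|\epsilon|\le a_j/\sqrt\lambda)}\ge cJ .
\]
For $0<t<1$, scaling and concavity now give, for some $c'\in(0,1)$,
\[
\E(e^{(1-t^2)\|Pg\|^2/2}\mid g\in\Amg)=t^{-J}e^{\vartheta(t)-\vartheta(1)}\le t^{-J}e^{-c'(1-t)J}.
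\]
Taking $t$ near one shows that $\|Pg\|^2\le(1-c'/2)J$ with conditional probability tending to one. So, for both $z$ and $g$, the joint test is passed with probability tending to one given $\Amg$. \qed

\section{Proof of Theorem \ref{jt}}\label{pjt}
Let $\mu_\beta$ be complete randomization tilted by $e^{-\beta M/2}$, where $\beta\ge0$. ReP is $\mu_\beta$ reweighted by $e^{\beta(M-a_0)/2}1(M\le a_0)$.

Given $g\in\Ajt$, the vector $Pg$ has a uniform direction and is independent of $(I-P)g$. If $J\to\infty$ or $\rho\to0$, then $\|Pg\|^2/J-\rho\to0$ in probability. In these cases the normal term in \eqref{reg} equals
\begin{equation}\label{target}
\exp\{-\|(I-P)v\|^2/2-\rho\|Pv\|^2/2\}+o(1).
\end{equation}

\subsection{Cases (a) and (c)}
Put $h'=h$ in case (a) and $h'=hJ$ in case (c). Let $B=1+\beta\le2/\rho$, so that $B^4h'\to0$. All estimates are uniform in this range, and $\E$ refers to $\mu_\beta$. Write $y=Pz$.

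\paragraph{A variance inequality.}
On the whole cube $\{0,1\}^N$, with $n=1\T Z$, consider the law
\[
\tilde\mu(Z)\propto(e_1/e_0)^n\exp\{-\beta M/2-(n-N_1)^2\}.
\]
In the spins $2Z-1$, its off-diagonal interactions are $-1/2-\beta P_{ij}/(4\kappa^2)$. Expand $\tanh$ at $-1/2$. The constant and linear terms form a negative semidefinite matrix, plus a diagonal matrix with entries $\tanh(1/2)+O(\beta h)$. The remainder has absolute row sums $O(\beta^2h)$. Thus Lemma \ref{gsz} applies with $\lambda_*\le1/2$.

Let $w_n$ be the average of $e^{-\beta M/2}$ over allocations with $n$ treated units. Since $Z\T y=\kappa M\ge0$ and $1\T y=0$, adding or removing a uniformly chosen unit increases $M$ on average by at most $h/\kappa^2$. Jensen's inequality gives $w_{n\pm1}\ge e^{-1}w_n$ for all $n$. The binomial mode is $N_1$, so $\tilde\mu(n=N_1)\ge c$. Hence $\mu_\beta\le C\tilde\mu$. Writing $\partial_kF$ for the change in $F$ when $Z_k$ is flipped, we obtain
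\begin{equation}\label{poi}
\E|F-\tilde\E F|^2\le C\|F\|_*^2,\qquad\text{where }\|F\|_*^2=\tilde\E\sum_k|\partial_kF|^2 .
\end{equation}

Assume for now that $\|\E z\|\le1$. In case (a), $\E z=0$ by symmetry, and we verify the assumption in case (c) below. Apply Lemma \ref{gsz} inductively to powers of $u\T z-\tilde\E u\T z$, and use \eqref{poi} to compare the two means. This gives $\|u\T z\|_{L^p}\le C_p\|u\|$ under both laws. By Minkowski's inequality, $\|Tz\|$ has $L^p$ norm at most $C_p\|T\|_F$ for every matrix $T$.

\paragraph{Swaps.}
For an array $(x_{ij})$, put $\av x=N^{-1}\sum_{i,j}x_{ij}$ and $\la x\ra=N^{-1}\sum_{i,j}Z_i(1-Z_j)x_{ij}$. Swapping a treated unit $i$ with a control $j$ changes $u\T z$ by $\Delta_u=(u_j-u_i)/\kappa$. It changes $M$ by
\[
\delta=2\Delta_y+D,\qquad D=(h_i+h_j-2P_{ij})/\kappa^2 .
\]
With $h_{ij}=h_i+h_j$, we have $\av h_{ij}=2J$, $D\le Ch_{ij}$ and $\|\delta\|_{L^p}\le C_ph_{ij}^{1/2}$. For $u,u'\perp1$ and $n=N_1$, direct summation gives
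\begin{equation}\label{sw}
\la\Delta_u\ra=-u\T z,\qquad\la\Delta_u\Delta_{u'}\ra=2u\T u'+c_3\sum_iz_iu_iu_i'+2(u\T z)(z\T u')/N .
\end{equation}
Let $r(\delta)=1-\tanh(\beta\delta/4)$, and let $\Delta F$ be the change in $F$ under the swap. The generator $\cL F=\la r\Delta F\ra$ is reversible for $\mu_\beta$. Thus
\[
\cE(F,G):=\tfrac12\E\la r\Delta F\Delta G\ra=-\E(F\cL G).
\]
Write $\cE(F)=\cE(F,\bar F)$. If $z'$ is the swapped allocation, then $\Delta F=\partial_iF(z)-\partial_jF(z')$. Reversibility therefore gives $\cE(F)\le C\|F\|_*^2$.

For functions $\psi_{ij}$ with $|\psi_{ij}''|\le K_{ij}$, we claim that
\begin{equation}\label{pair}
\|\la\psi(\delta)\ra\|_*^2\le C\av\{\tilde\E|\psi(\delta)|^2+\tilde\E|\psi'(\delta)|^2+hh_{ij}K_{ij}^2\}.
\end{equation}
Flip $Z_k$. Changing the indicators alone changes $\la\psi\ra$ by at most $N^{-1}\sum_j(|\psi_{kj}|+|\psi_{jk}|)$. Next, $\delta_{ij}$ moves by $\pm2(P_{jk}-P_{ik})/\kappa^2$. Up to an error $CN^{-1}\sum_j(|\psi'_{kj}|+|\psi'_{jk}|)$, the first-order effect is $\pm(Pw)_k$, where $w$ does not depend on $k$ and $\|w\|^2\le C\av|\psi'|^2$. By Cauchy--Schwarz, the square of the Taylor remainder is at most $Ch\av\{K_{ij}^2(P_{jk}-P_{ik})^2\}$. Summing the squares over $k$ proves \eqref{pair}.

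Now suppose that $\psi(0)=0$ and that $|\psi'(0)|$, $|\psi''|$, $|\psi'''|$ are at most $K$. Then, on $n=N_1$,
\begin{equation}\label{expn}
\la\psi(\delta)\ra=2\psi'(0)(J-M)+4\psi''(0)M+\cR,\quad\|\cR\|_*\le CK\sqrt{h'J},\quad\E|\cR|\le CKJ\sqrt{h'} .
\end{equation}
Indeed, the remainder after the quadratic Taylor polynomial satisfies both bounds, by \eqref{pair} and the moments of $\delta$. By \eqref{sw},
\begin{align*}
\la\delta\ra&=2J-2M+c_3\textstyle\sum_iz_ih_i+2M/N,\\
\la\delta^2\ra&=8M+4c_3\textstyle\sum_iz_iy_i^2+8M^2/N+\la2\delta D-D^2\ra .
\end{align*}
Each of $\sum z_ih_i$, $M/N$, $M^2/N$ and $\la2\delta D-D^2\ra$ has squared seminorm $O(hJ)$ and $L^1$ norm $O(J\sqrt h)$. This uses $|\partial_kM|\le C(|y_k|+h_k)$, $J/N\le h$ and \eqref{pair}.

The remaining term $\sum z_iy_i^2=y\T P(z\circ y)$ occurs only in case (c). Its $k$th increment is at most $C(|\{P(z\circ y)\}_k|+y_k^2+h_k)$. With $U_l$ the columns of $U$, we have $\|P(z\circ y)\|^2\le M\sum_l\|P(U_l\circ z)\|^2$. The right side has mean $O(J\sum h_i^2)=O(h'J)$ under both laws. This completes the proof of \eqref{expn}.

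\paragraph{Linear statistics.}
Let $u\perp1$ with $\|u\|=O(1)$. By \eqref{sw}, $\cL(u\T z)=-u\T(I+\beta P)z+\cR_u$, where
\[
\cR_u=\la\Delta_u\{\beta\delta/4-\tanh(\beta\delta/4)-\beta D/4\}\ra-\tfrac12\beta c_3\,y\T P(u\circ z)-\beta(u\T z)M/N .
\]
The moment bounds and Cauchy--Schwarz give $\E|\cR_u|\le CB^2\sqrt{hJ}$, which is $o(1)$ in case (c). Take $u$ to be the unit vector along $\E z$ and use $\E\cL(u\T z)=0$. We find that $\|\E z\|\le1$ implies $\|\E z\|\le1/2$. As $\E z$ is continuous in $\beta$ and vanishes at $\beta=0$, our provisional assumption holds.

In case (a), $c_3=0$, and $\E\cR_u=0$ because $\E z=0$. The last term of $\cR_u$ is $O(Bh)$ in $L^1$. The first has variance $O(B^4h)$ by \eqref{poi} and \eqref{pair}. Thus $\E|\cR_u|\to0$ in both cases.

Put $\Xi=B(M-\E M)$, $u=(I+\beta P)^{-1}v$ and $f=\exp(\ii\theta\Xi+\ii sv\T z)$ for $s\in[0,1]$. We consider two situations. In the first, $J\to\infty$, $\theta=O(J^{-1/2})$ and $v$ is as in \eqref{reg}. In the second, $\theta=0$, $(I-P)v$ is as in \eqref{reg}, and $\|Pv\|^2=O(B)$. In both,
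\[
\E(fv\T z)=\cE(u\T z,f)+o(1)=\tfrac\ii2\E\{f\la\Delta_u(s\Delta_v+\theta B\delta)\ra\}+o(1)=\ii s\,u\T v\,\E f+o(1).
\]
The second equality replaces $r$ by one and linearizes $\Delta f$. Its error is at most
\[
C\E\av\big[|\Delta_u|\{B|\delta|(|\Delta_v|+|\theta B\delta|)+\Delta_v^2+(\theta B\delta)^2\}\big]=O(\|u\|_\infty+B^2\sqrt h)=o(1),
\]
where we split $v$ into $(I-P)v$ and $Pv$ and use $\|Pv\|_\infty\le\sqrt h\|Pv\|$. The third equality follows from \eqref{sw} and $BPu=Pv$. Solving the resulting differential equation in $s$ gives
\begin{equation}\label{lin}
\E e^{\ii\theta\Xi+\ii v\T z}=G_v\E e^{\ii\theta\Xi}+o(1),\qquad G_v=\exp\{-\|(I-P)v\|^2/2-\|Pv\|^2/(2B)\}.
\end{equation}

If $J$ is constant, take $B=1/\rho$. By the second situation, $(\sqrt BU\T z,v\T(I-P)z)$ has the same subsequential limits as its analogue for the tilted $g$, whose first component is $\mathcal N(0,I_J)$. The ReP weight is a bounded, almost everywhere continuous function of that component, and $Ba_0\ge J$. Reweighting proves \eqref{reg}. From now on $J\to\infty$.

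\paragraph{The quadratic statistic.}
Apply \eqref{expn} to $\delta r(\delta)$ and to $B\delta^2r(\delta)/2$, with $K=O(B^2)$. The first application gives $\cL M=2(J-BM)+\cR$. Since $\E\cL M=0$, it follows that $B\E M=J\{1+o(1)\}$ and that $\cL M=-2\Xi+o(\sqrt J)$ in $L^2$. The second gives $\Gamma:=B\la r\delta^2\ra/2=4BM+o(J)$ in $L^1$.

The identity $\E\Gamma=-\E(\Xi\cL M)$ now yields $\E\Xi^2=2J\{1+o(1)\}$. Hence $\Gamma/J\to4$ in $L^1$ and $\cE(\Xi)=B\E\Gamma=O(BJ)$. For $\theta=t/\sqrt J$, reversibility gives
\[
2\E(\Xi e^{\ii\theta\Xi})=\ii\theta\E(\Gamma e^{\ii\theta\Xi})+O(\theta^2B^2J\sqrt h)+o(\sqrt J)=4\ii\theta J\,\E e^{\ii\theta\Xi}+o(\sqrt J).
\]
Thus $\E e^{\ii t\Xi/\sqrt J}\to e^{-t^2}$. With \eqref{lin}, this is (A) of Lemma \ref{llt}.

\paragraph{Decay of the characteristic function.}
Let $f=e^{\ii\theta\Xi+\ii v\T z}$ with $C_0J^{-1/2}\le|\theta|\le T$, where $C_0$ is large. Constants may now depend on $T$. We have
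\[
\Psi:=\cL f/f=\la r(\delta)(e^{\ii\theta B\delta}-1)\ra+\la r(\delta)e^{\ii\theta B\delta}(e^{\ii\Delta_v}-1)\ra .
\]
By \eqref{expn} with $K=O(|\theta|B^3)$, the first term equals a constant, minus $(2\ii\theta+4\theta^2)B\Xi$, plus a remainder of seminorm $o(|\theta|B\sqrt J)$. By \eqref{pair}, the second term has seminorm $O(B)$. Hence
\[
\var\Psi\le C\theta^2B^2J,\qquad\cE(\Psi)\le C\theta^2B^3J .
\]
Next apply \eqref{expn} to $r(\delta)\{1-\cos(\theta B\delta)\}$, with $K=O(\theta^2B^3)$. It gives $\cE(e^{\ii\theta\Xi})=4\theta^2BJ\{1+o(1)\}$. Since $\cE(e^{\ii v\T z})=O(1)$, the triangle inequality gives $\omega:=\cE(f)=-\E\Psi\asymp\theta^2BJ$.

Put $\Psi_0=\Psi+\omega$, so that $\omega f=\Psi_0f-\cL f$. Using this identity twice,
\[
|\E f|=\frac{|\E(\Psi_0^2f)+\cE(\Psi_0,f)|}{\omega^2}\le\frac{\var\Psi+\{\omega\cE(\Psi)\}^{1/2}}{\omega^2}\le\frac C{J\theta^2}.
\]
This is (B) of Lemma \ref{llt}.

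\paragraph{Choice of $\beta$.}
At $\beta=0$, $\E M=JN/(N-1)$. If $a_0$ is at least this value, then $\rho=1$, the acceptance probability is at least $1/2-o(1)$, and (A) proves \eqref{reg}. Otherwise, continuity and $B\E M=J\{1+o(1)\}$ give a $\beta$ with $\E M=a_0$ and $B\rho\to1$. Lemma \ref{llt} with $\gamma=\beta/(2B)$ and \eqref{target} finish the proof.

\subsection{Case (b)}
By case (a) we may assume $\rho\to0$. Let $\beta\asymp1/\rho$, so that $\beta\to\infty$ and $\beta h\log N\to0$. Write $\xi=t_01+\zeta$ with $\zeta\in\col(X)$. Under complete randomization and for $\operatorname{Re}s>0$, Fourier inversion gives
\begin{equation}\label{hs}
\E e^{-sM/2+\ii v\T z}\propto s^{-J/2}\int_{|t_0|\le\pi/2}e^{-\|\zeta\|^2/(2s)}\prod_i\cos(\xi_i+v_i)\,dt_0d\zeta .
\end{equation}
By periodicity, this is a sum over $k\in\mathbb Z^N/\mathbb Z1$ of integrals over the convex sets $\mathcal C_k=\{\xi:\|\xi+v-\pi k\|_\infty\le\pi/2\}$.

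The function $\ell(x)=\prod_ie^{x_i^2/2}\cos(x_i)1(|x_i|\le\pi/2)$ is even and log-concave. Put $Q(\xi)=\|\zeta\|^2/(2\beta)+\|\xi\|^2/2$ and $\mathcal I_\beta=\int e^{-Q}\ell$. The law $\nu_\beta$ with density $e^{-Q}\ell/\mathcal I_\beta$ is admissible.

For nonempty $\mathcal C_k$, let $q_k$ be the minimum of $Q_k(\xi)=\|\zeta\|^2/(2\beta)+\|\xi+v-\pi k\|^2/2$ on $\mathcal C_k$, attained at $\xi^k$. Convexity gives $Q_k(\xi)\ge q_k+Q(\xi-\xi^k)$ on $\mathcal C_k$. By Pr\'ekopa's theorem, $u\mapsto\int e^{-Q(\xi)}\ell(\xi+u)$ is log-concave. It is also even, hence maximal at zero. Therefore
\begin{equation}\label{qk}
\int_{\mathcal C_k}e^{-\|\zeta\|^2/(2\beta)}\prod_i|\cos(\xi_i+v_i)|\le e^{-q_k}\mathcal I_\beta .
\end{equation}

\paragraph{Nonzero classes.}
Let $F_v(\xi)=\exp[-0.1\{\|\zeta\|^2/\beta+\sum_i\sin^2(\xi_i+v_i)\}]$ and $\cG=\{\|\xi\|_\infty\le0.1\}$. The inequality $\sin^2(x+y)+\sin^2(x-y)\le2\sin^2x+2\sin^2y$ gives
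\[
F_v(\xi^k+\xi)F_v(\xi^k-\xi)\ge F_v(\xi^k)^2F_0(\xi)^2 .
\]
Hence $\int_{\xi^k+\cG}F_v\ge e^{-0.2q_k}\int_\cG F_0$.

Fix $\xi$, and consider the $k\in\mathbb Z^N$ with $\xi\in\xi^k+\cG$. They satisfy $|\xi_i+v_i-\pi k_i|\le\pi/2+0.1$ and $2q_k\ge\sum_i(|\xi_i+v_i-\pi k_i|-0.1)_+^2$. Each $k_i$ has at most two possible values. When it has two, both distances are at least $\pi/2-0.1$. Since $2e^{-0.4(\pi/2-0.2)^2}<1$, the sum of $e^{-0.8q_k}$ over these $k$ is at most one. Also, $k\ne0$ forces $\xi\notin\cG$. Folding back to $|t_0|\le\pi/2$, we obtain
\[
\sum_{\text{nonzero classes}}e^{-q_k}\le\int_{\cG^c}F_v\Big/\int_\cG F_0 .
\]
By Lemma \ref{pd} and a union bound, the set $\|\zeta\|_\infty>1/30$ contributes at most $2Ne^{-c/(\beta h)}\int F_0$ to the numerator. On the rest of $\cG^c$ we have $|t_0|\ge1/15$, and the contribution is at most $e^{-cN}(C\beta)^{J/2}$. Now $\int F_0\ge c^J/\sqrt N$ and $J\beta=o(N)$. Thus $\int_{\cG^c}F_v=o(\int F_0)$. This includes $v=0$, so the sum over nonzero classes tends to zero.

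\paragraph{The zero class.}
Put $u=(I-P)v$ and $G_v=e^{-\|u\|^2/2}$, and replace $\xi$ by $\xi-Pv$. For $s=\beta$, the logarithm of the ratio of the integrand to $e^{-Q}\ell$ is
\[
\frac{2\zeta\T Pv-\|Pv\|^2}{2\beta}+\sum_i\log\frac{\cos(\xi_i+u_i)}{\cos\xi_i}=-\sum_iu_i(\tan\xi_i-\xi_i)-\frac{\|u\|^2}2+o_\pr(1)
\]
under $\nu_\beta$. Here we used $u\T\xi=0$ and $\|\xi\|_\infty=o_\pr(1)$, which follows from $h\log N\to0$. With probability tending to one, the sum on the right agrees with an odd, $o(1)$-Lipschitz function. It is therefore $o_\pr(1)$ by Lemma \ref{lc}.

After division by $\mathcal I_\beta$, the total mass of the integrand is at most $e^{-q_0}\le G_v$ by \eqref{qk}. By Scheff\'e's argument, this normalized integrand is within $o(1)$ of $G_v\nu_\beta$ in total variation.

\paragraph{Conclusion.}
Take $s=\beta(1-2\ii\theta)$ in \eqref{hs}. Then $1/s=(1+2\ii\theta)/\beta'$ with $\beta'=\beta(1+4\theta^2)$. Apply the preceding estimates at $\beta'$. Uniformly in $|\theta|\le T$,
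\[
\E_{\mu_\beta}e^{\ii\theta\beta M+\ii v\T z}=(1-2\ii\theta)^{-J/2}\frac{\mathcal I_{\beta'}}{\mathcal I_\beta}\big\{G_v\E_{\nu_{\beta'}}e^{-\ii\theta\|\zeta\|^2/\beta'}+o(1)\big\}.
\]
Since $\ell$ decreases along rays, rescaling $\xi$ gives $1\le\mathcal I_{\beta'}/\mathcal I_\beta\le(1+4\theta^2/\beta')^{(J+1)/2}$. The display is thus at most $C(1+4\theta^2)^{-J/8}$ in modulus.

For $\theta=O(J^{-1/2})$ the ratio tends to one, so $\nu_{\beta'}$ and $\nu_\beta$ are $o(1)$ apart in total variation. Under $\nu_\beta$, $\|\zeta\|^2$ has mean $m_\beta\le J$ and variance at most $4J$. The display then equals
\[
(1-2\ii\theta)^{-J/2}e^{-\ii\theta m_\beta/\beta}G_v+o(1).
\]
If $J$ is constant, take $\beta=1/\rho$. Then $\beta M$ is asymptotically $\chi^2_J$ and independent of $v\T z$, and reweighting preserves the value $G_v$. If $J\to\infty$, continuity gives $\beta\in[1/(2\rho),2/\rho]$ with $\beta a_0=J-m_\beta/\beta$. Lemma \ref{llt} then applies with $\Xi=\beta(M-a_0)$ and $\gamma=1/2$. In both cases the result matches \eqref{target}. \qed

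\section{Proofs of the remaining results}\label{rest}
\begin{proof}[Proof of Corollary \ref{cor}]
All stochastic orders follow from Lemma \ref{tight}. In particular, $M=O_\pr(J)$. With $d=y(1)-y(0)$, the Frisch--Waugh--Lovell theorem gives
\[
(1-M/N)\sqrt N(\hat\tau_{\rm F}-\tau)=v_{\rm F}\T z-z\T P(z\circ d)/\sqrt N=v_{\rm F}\T z+O_\pr(\sqrt{hJ}).
\]
The estimator $\hat\tau_{\rm L}$ is the difference between the intercepts of the two arm-specific fits. Put $r_q=(I-P)y(q)$, $\bar U=(1/\sqrt N,U)$ and $D_q=\operatorname{diag}\{1(Z_i=q)\}=e_qI\pm\kappa\operatorname{diag}(z)$. Then
\[
\|\bar U\T D_q\bar U-e_qI\|_F=O_\pr(\sqrt{hJ}),\qquad\|\bar U\T D_qr_q\|=O_\pr(\sqrt{hN}).
\]
So the fitted slope on $U$ differs from $U\T y(q)$ by $O_\pr(\sqrt{hN})$. By the normal equation for the intercept, $N_q$ times its error is $\pm\kappa z\T r_q+O_\pr(\sqrt{hJN})$. This gives the expansion of $\hat\tau_{\rm L}$.

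Each $v_*$ qualifies for \eqref{reg}. The comparison laws are tight and have uniformly bounded densities, so the Kolmogorov distance vanishes. The same argument applies to complete randomization. The two inequalities in (i) now follow from the Gaussian correlation inequality and from the unimodality of $\epsilon$, respectively.

For (ii), we have $\sum_iz_iy_i(q)^2=o_\pr(N)$ and $\|U\T\{z\circ y(q)\}\|=O_\pr(\sqrt{hN})$. The mean of $y(q)$ in arm $q$ is $O_\pr(N^{-1/2})$. Hence $\hat v=\sum_q\|r_q\|^2/N_q+o_\pr(1)$, and $\sum_q\|r_q\|^2/N_q\ge\|v_{\rm L}\|^2$ by convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) The common cutoff satisfies $a_1\sqrt N=a_\infty\sqrt N+O(N^{-1/2})$ for a constant $a_\infty>0$. Its increments along $N\in4\mathbb Z$ vanish. We can thus choose a subsequence of multiples of four with $a_1\sqrt N=L-u$, where $L\in4\mathbb Z$ and $0<u\to0$.

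Fix a balanced sign vector $s_0$, and take $s_0/2$ as both potential outcome vectors. Then $V:=\sqrt N(\hat\tau_{\rm N}-\tau)=s_0\T z/\sqrt N$. Draw independent uniform balanced sign vectors $s_1,\dots,s_J$, and let column $j$ of $X$ be $s_j+us_0/(4\sqrt N)$.

Let $\cG$ be the event that the Gram matrix of $(s_0,\dots,s_J)/\sqrt N$ is within $\gamma$ of $I$ in operator norm. For independent signs, a net argument and Bernstein's inequality bound the failure probability by $C^Je^{-c\gamma^2N}$. Conditioning on balance costs at most $(N+1)^J$. If $\gamma\to0$ slowly, then $\pr(\cG^c)=o(e^{-CJ})$ for every $C$.

On $\cG$, the claims about $b$ and $R$ hold, $\|Pv_{\rm N}\|\to0$, and every column has length $\sqrt N+o(u)$. Test $j$ is then passed exactly when
\[
|s_j\T z+uV/4|\le L-u\{1+o(1)\},
\]
with $o(1)$ uniform in $j$. Since $s_j\T z\in4\mathbb Z$, we have the following.
\begin{itemize}
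\item If $|V|\le4/u$, then $|s_j\T z|\le L-4$ suffices for passing.
\item If $|V|\le2$, this condition is also necessary.
\item If $8\le|V|\le12$, then $s_j\T z=-L\operatorname{sign}(V)$ passes too.
\end{itemize}
For fixed $z$, put $p_0=\pr(|s_j\T z|\le L-4)$ and $p_1=p_0+\pr(s_j\T z=L)$. Neither depends on $z$, and Stirling's formula gives $p_0\ge c$ and $p_1/p_0\ge1+c/\sqrt N$. Averaging over $X$ first,
\[
\frac{\E_X\{1_\cG\,\pr(z\in\Amg,|V|\le2)\}}{\E_X\{1_\cG\,\pr(z\in\Amg)\}}\le\frac{\pr(|\epsilon|\le2)+o(1)}{1-o(1)+c\{(p_1/p_0)^J-1\}} .
\]
For some deterministic $X\in\cG$, acceptance is possible and the conditional probability of $|V|\le2$ is at most this ratio. This proves both probability statements. Corollary \ref{cor} then rules out regularity.

(ii) Apply Lemma \ref{tight} to $v=(I-P-11\T/N)G/\sqrt N$, with $G$ standard normal. Averaged over $G$, the first term of \eqref{reg} is
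\[
\E\{e^{-(N-M)/(2N)}\mid z\in\Ajt\}\le e^{-(1-\rho J/N)/2}.
\]
The second term is $e^{-(1-J/N)/2}+o(1)$. Regularity forces $(1-\rho)J/N\to0$.

(iii) Put $n=\lfloor N/2\rfloor$ and $V=n^{-1/2}\sum_{i\le n}z_i$. Let $\col(X)$ be a uniformly random $J$-dimensional subspace of the centered vectors supported on the first $n$ units. The projection of $z$ on that space of centered vectors has squared length $r=n+c_3\sqrt nV-V^2$. For fixed $z$, the acceptance probability is thus $F(a_0/r)$, where $F$ is the Beta$\{J/2,(n-1-J)/2\}$ distribution function.

Its density $f$ satisfies $xf'(x)/f(x)\ge cJ$ for $x\le(1+\rho)J/(2n)$. Hence $x^{-cJ}F(x)$ is nondecreasing in that range. Let $E_\pm=\{1\le\pm\operatorname{sign}(c_3)V\le2\}$. These events have the same positive limiting probability, and $\pm(r-n)\asymp\sqrt n$ on $E_\pm$. Since $J\ge c\sqrt N$,
\[
\E_X\pr(z\in\Ajt,E_-)\ge(1+c)\E_X\pr(z\in\Ajt,E_+),
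\]
and the left side is at least $e^{-CJ}$. The beta tail bound gives $\pr(h>KJ/N)\le Ne^{-cKJ}$ for large $K$. Therefore some $X$ with $h\le KJ/N$ has $\pr(E_-\mid z\in\Ajt)>(1+c/2)\pr(E_+\mid z\in\Ajt)$. The coefficient vector of $V$ is orthogonal to $\col(X)$, so regularity would give these two probabilities the same positive limit.

(iv) Split the units into $J+1$ strata of odd size $m=N/(J+1)$, and use $J$ centered stratum indicators. Then $h=1/m-1/N=J/N$. Every stratum sum of $z$ is odd, so $M\ge(J+1)/m>hJ$.
\end{proof}
\end{document}
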